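\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\llc}{\mathbin{\llcorner}}

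\begin{document}
\title[Rectifiability of normal bundles of WDC sets]{Rectifiability of normal bundles of WDC sets and of directions of segments on convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the graph of the Clarke subdifferential of a d.c.\ (delta-convex) function on $\er^d$ is countably $(\Ha^d,d)$-rectifiable. It follows that the normal cycle of a compact WDC set is given by integration over a compact rectifiable unit normal bundle, which answers a question of Pokorn\'y and Rataj. It also follows that the sets of directions of segments and balls on a convex surface, whose size was estimated by Ewald, Larman and Rogers, are rectifiable. For $d\geq2$ we show that the exceptional null set cannot be dispensed with, even for $C^1$ functions.
\end{abstract}

\maketitle

\section{Introduction}

The curvature measures of a singular set $A\subset\er^d$ are usually read off from its normal cycle $N_A$, a closed $(d-1)$-current in $\er^d\times S^{d-1}$. If $A$ has smooth boundary, $N_A$ is integration over the manifold of outer unit normals. The same description is valid for Federer's sets with positive reach \cite{Fe59}, where the normals form a Lipschitz manifold, see Z\"ahle \cite{Z86}. For more general sets, Fu \cite{Fu94} constructed $N_A$ from an auxiliary function, called an aura. This construction represents $N_A$ by integration over some rectifiable set, but gives no information on the regularity of its closure.

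Pokorn\'y and Rataj \cite{PR} applied Fu's construction to d.c.\ functions, that is, differences of convex functions. Their main theorem states that every compact WDC set (a sublevel set of a d.c.\ function at a weakly regular value) admits a normal cycle. They asked whether the associated unit normal bundle is rectifiable \cite[Problem~10.1]{PR}. They also pointed out that a positive answer would settle the older question of the rectifiability of the set of directions of segments on the boundary of a convex body.

The closest result so far is due to Fu, Pokorn\'y and Rataj \cite{FPR}, who showed that the normal bundle has finite $(d-1)$-dimensional upper Minkowski content and deduced the kinematic formulas. Such a bound does not exclude purely unrectifiable parts. Later work treated the boundaries of WDC sets \cite{PRZ}, their unions \cite{Po} and their approximation by smooth domains \cite{CC}. As far as we know, the rectifiability problem has remained open, and we solve it here.

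As in \cite[\S3.2.14]{Fe69}, a set is {\it countably $m$-rectifiable} if it can be covered by countably many Lipschitz images of $[0,1]^m$. It is {\it countably $(\Ha^m,m)$-rectifiable} if this is possible after removing a set of Hausdorff measure $\Ha^m$ zero, and {\it $(\Ha^m,m)$-rectifiable} if in addition its $\Ha^m$ measure is finite. For convex functions $f,g:\er^d\to\er$ put
$$\Gamma(f,g)=\{(x,u-v):\,x\in\er^d,\ u\in\partial f(x),\ v\in\partial g(x)\}.$$
This closed set contains the graph of the Clarke subdifferential of $f-g$. Sections~\ref{S-cover}--\ref{S-dc} are devoted to the following result.

\begin{theorem}\label{T1}
For any convex functions $f,g:\er^d\to\er$, the set $\Gamma(f,g)$ is countably $(\Ha^d,d)$-rectifiable.
\end{theorem}

The graph carries a rectifiable current, the differential cycle of $f-g$, and the difficulty lies in the part of the graph which this current does not see. We perturb $f-g$ by a small multiple of a strongly convex function, so that the Jacobian of the gradient acquires a definite sign. A degree argument then shows that most of the invisible part has very thin projections. An energy estimate shows that a set of positive $\Ha^d$ measure cannot have such projections.

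In Section~\ref{S-WDC} we deduce the following strengthening of \cite[Theorem~1.2]{PR}.

\begin{theorem}\label{T2}
Every compact WDC set $A\subset\er^d$ admits a normal cycle with $(\Ha^{d-1},d-1)$-rectifiable support. Moreover, for every nondegenerate d.c.\ aura $F$ of $A$, the whole unit normal bundle $\nor(F,0)\supset\spt N_A$ is $(\Ha^{d-1},d-1)$-rectifiable.
\end{theorem}

For a convex body $K\subset\er^n$, let $\Sigma_r(K)$ be the subset of the Grassmannian $G(n,r)$ formed by the directions of $r$-dimensional balls contained in $\partial K$. Ewald, Larman and Rogers \cite{ELR} proved that it has $\sigma$-finite measure in dimension $r(n-r-1)$. Rectifiability was known for segments in $\er^3$ (McMinn \cite{McM}), and Pavlica and Zaj\'\i\v cek \cite{PZ} extended this to balls of dimension $n-2$. In Section~\ref{S-ELR} we obtain it for all $n$ and $r$.

\begin{theorem}\label{T3}
Let $K\subset\er^n$ be a convex body, $1\leq r\leq n-1$ and $m=r(n-r-1)$. Then $\Sigma_r(K)$ is countably $(\Ha^m,m)$-rectifiable.
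\end{theorem}

For functions of one variable, and hence for WDC sets in the plane and segments in $\er^3$, no null set has to be removed. One may hope that this persists in higher dimensions. We show in Section~\ref{S-ex} that it fails in each of them.

\begin{theorem}\label{T4}
For every $d\geq2$, there exist
\begin{enumerate}
\item[(i)] convex functions $f,g\in C^1(\er^d)$,
\item[(ii)] a compact WDC set $A\subset\er^{d+1}$ with $C^1$ boundary,
\item[(iii)] a convex body $K\subset\er^{d+2}$,
\end{enumerate}
such that none of the sets $\graph\nabla(f-g)$, $\spt N_A$, $\Sigma_1(K)$ is countably $d$-rectifiable.
\end{theorem}

\section{Preliminaries}

We write $B(x,r)$ for the closed ball, $E^r$ for the closed $r$-neighbourhood of a set $E$, $\vol$ for Lebesgue measure and $\|\cdot\|$ for the operator norm. The letters $C,c$ stand for positive constants which depend only on the dimension and may change from line to line. A convex body is a nonempty compact convex set, and $S^\circ$ is the polar body of $S$.

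Let $\#(M,\eps)$ be the least number of balls of radius $\eps$ covering $M$. We say that $M$ has {\it finite $m$-content} if $\sup_{0<\eps\leq1}\eps^m\#(M,\eps)<\infty$. For $\Gamma\subset\er^d\times\er^d$ and $E\subset\er^d$ we put $\Gamma|E=\Gamma\cap(E\times\er^d)$. The projection onto the first factor is denoted by $\pi_0$.

The Monge-Amp\`ere measure of a convex function $\phi:\er^d\to\er$ is the Radon measure $\mu_\phi(E)=\vol(\bigcup_{x\in E}\partial\phi(x))$. It equals $\det D^2\phi\,dx$ for smooth $\phi$. If convex functions $\phi_k$ converge to $\phi$ locally uniformly, then $\mu_{\phi_k}\to\mu_\phi$ weakly, see \cite[Chapter~1]{Gu}. If moreover $x_k\to x$ and $y_k\in\partial\phi_k(x_k)$, then $(y_k)$ is bounded and its limit points lie in $\partial\phi(x)$.

Our notation for currents is that of \cite{Fe69}. Let $h=f-g$ with $f,g$ convex, let $f_k,g_k$ be mollifications of $f,g$, and put $h_k=f_k-g_k$. By \cite[Theorem~1.1]{PR} and its proof, the currents of integration over $\graph\nabla h_k$ have locally bounded masses. They converge weakly to the {\it differential cycle} $[dh]$ of Fu \cite{Fu1}, which is a locally rectifiable $d$-current with support in $\Gamma(f,g)$. In particular, its variation measure $\|[dh]\|$ is concentrated on a Borel, countably $(\Ha^d,d)$-rectifiable set $W_h\subset\Gamma(f,g)$.

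\section{A covering lemma}\label{S-cover}

The lemma below is a version for functions of the cap covering of \cite{ELR}, the sets $S(x)$ playing the role of Macbeath regions. We prove it because we need a local form with bounded overlap.

Let $\phi:\er^d\to\er$ be such that $\phi-\frac12|\cdot|^2$ is convex, and let $\eps>0$. Put
$$S(x)=\{z:\,\phi(x+z)+\phi(x-z)-2\phi(x)\leq\eps^2\},\qquad K(x)=\eps^2S(x)^\circ.$$
These are origin-symmetric convex bodies with interior points, and
$$S(x)\subset B(0,\eps)\subset K(x).$$
Suppose that $F$ and $\phi-F$ are convex and $u\in\partial F(x)$. The second differences of $F$ do not exceed those of $\phi$, so
\begin{equation}\label{E-osc}
0\leq F(x+z)-F(x)-u\cdot z\leq\eps^2,\qquad z\in S(x).
\end{equation}
If $x'\in x+\frac12S(x)$ and $u'\in\partial F(x')$, this gives $(u'-u)\cdot z\leq\eps^2$ for $z\in\frac12S(x)$. Thus
\begin{equation}\label{E-grad}
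\partial F(x')\subset u+2K(x),\qquad x'\in x+\tfrac12S(x).
\end{equation}
For the same $x'$ and $z$, \eqref{E-osc} shows that $\phi(x'+z)+\phi(x'-z)-2\phi(x')\leq2\eps^2$. By convexity, $\frac14S(x)\subset S(x')$. If $x'\in x+\frac18S(x)$, then $x\in x'+\frac12S(x')$ and the two points may be exchanged. Hence
\begin{equation}\label{E-comp}
\tfrac14S(x)\subset S(x')\subset4S(x),\qquad x'\in x+\tfrac18S(x).
\end{equation}

\begin{lemma}\label{L-cover}
For every compact set $E\subset\er^d$ there are finitely many points $x_j\in E$ such that, with $S_j=S(x_j)$ and $K_j=K(x_j)$,
\begin{enumerate}
\item[(i)] the sets $x_j+\frac1{17}S_j$ cover $E$,
\item[(ii)] no point belongs to more than $C$ of the sets $x_j+\frac18S_j$,
\item[(iii)] $\sum_j\vol K_j\leq C\mu_\phi(E^{C\eps})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=17^{-2}$ and take a maximal family of points $x_j\in E$ for which the sets $x_j+aS_j$ are disjoint. It is finite, since the bodies $S(x)$, $x\in E$, contain a common ball. If $x\in E$, then $x+aS(x)$ meets some $x_j+aS_j$. Applying \eqref{E-comp} twice, we get $S(x)\subset16S_j$, and (i) follows. If $x\in x_j+\frac18S_j$, then by \eqref{E-comp} the set $x_j+aS_j$ lies in $x+S(x)$ and has volume at least $(a/4)^d\vol S(x)$. This gives (ii).

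For (iii), consider the compact convex sets
$$Y_j=\{y:\,\phi(x_j+z)\geq\phi(x_j)+y\cdot z-\eps^2\text{ for all }z\}.$$
Fix $y_0\in\partial\phi(x_j)\subset Y_j$ and put $\tilde\phi(z)=\phi(x_j+z)-\phi(x_j)-y_0\cdot z\geq0$. Let $z\in\partial S_j$. Replacing $z$ by $-z$ if necessary, we have $\tilde\phi(z)\geq\eps^2/2$. Take $p\in\partial\tilde\phi(z)$. Then $p\cdot z\geq\eps^2/2$, so $\theta p\cdot z=\eps^2/2$ for some $\theta\in(0,1]$. Since
$$\tilde\phi(z')\geq\theta\tilde\phi(z')\geq\theta p\cdot(z'-z)=\theta p\cdot z'-\eps^2/2$$
for all $z'$, we have $y_0+\theta p\in Y_j$. Hence the support function of $Y_j-Y_j$ is at least $\eps^2/2$ on $\partial S_j$, which means that $\frac12K_j\subset Y_j-Y_j$. If $b_j$ is the centroid of $Y_j$, then $Y_j-Y_j\subset(d+1)(Y_j-b_j)$, see \cite[\S2.3]{Sch}. Therefore $b_j+2\kappa K_j\subset Y_j$ with $\kappa=1/(4d+4)$.

Let $y\in b_j+\kappa K_j$ and $\Phi(x)=\phi(x)-y\cdot x$. As $y+\kappa K_j\subset Y_j$, we have
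$$\Phi(x_j+z)\geq\Phi(x_j)-\eps^2+\kappa\eps^2\|z\|_j,$$
where $\|\cdot\|_j$ is the norm with unit ball $S_j$. In particular $\Phi(x_j)\leq\min\Phi+\eps^2$. For $z\in S_j$ it follows that
$$\Phi(x_j+z)\leq\eps^2+2\Phi(x_j)-\Phi(x_j-z)\leq\min\Phi+3\eps^2.$$
So the set $P=\{\Phi\leq\min\Phi+3\eps^2\}$, which depends only on $y$, satisfies
$$x_j+S_j\subset P\subset x_j+(4/\kappa)S_j.$$
Comparing volumes as in (ii), we see that $y$ belongs to at most $C$ of the sets $b_j+\kappa K_j$. Moreover, $y$ is a subgradient of $\phi$ at the minimum point of $\Phi$, which lies in $P\subset E^{4\eps/\kappa}$. This proves (iii).
\end{proof}

For the rest of this section and in the next two, $f,g$ are convex functions on $\er^d$ and
$$h=f-g,\qquad\phi=f+g+\tfrac12|\cdot|^2,\qquad\mu=\mu_\phi,\qquad\Gamma=\Gamma(f,g).$$
We first recover, in a local form, the content estimate of \cite{FPR}.

\begin{corollary}\label{C-content}
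If $E$ is compact, then $\#(\Gamma|E,\eps)\leq C\eps^{-d}\mu(E^{C\eps})$ for all $\eps>0$. Consequently, $\Ha^d(\Gamma|E)\leq C\mu(E)$ for every Borel set $E$.
\end{corollary}

\begin{proof}
By \eqref{E-grad}, $\Gamma|(x_j+\frac12S_j)$ lies in a translate of $B(0,\eps)\times4K_j$. Since $K_j\supset B(0,\eps)$, it can be covered by $C\eps^{-d}\vol K_j$ balls of radius $\eps$. Now use Lemma~\ref{L-cover}. Letting $\eps\to0$ gives the second assertion for compact sets, and it extends to Borel sets by inner regularity.
\end{proof}

Let $\cQ$ be the set of symmetric $d\times d$ matrices $Q$ with $\|Q\|\leq1$.

\begin{lemma}\label{L-bdry}
Let $x_0\in\er^d$, $Q\in\cQ$ and $0<\eta\leq1$. There is $r\in[\frac1{16},\frac18]$ such that, for $U=x_0+r\intr S(x_0)$, the compact set
$$Z=\{w+Qx:\,(x,w)\in\Gamma|\partial U\}$$
can be covered by $C\eta^{1-d}$ translates of $\eta K(x_0)$.
\end{lemma}

\begin{proof}
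The functions $F(x)=f(x)+\frac12x\cdot(I+Q)x$ and $G(x)=g(x)+\frac12|x|^2$ are convex, and so are $2\phi-F$ and $2\phi-G$. Also $\Gamma(F,G)=\{(x,w+Qx):(x,w)\in\Gamma\}$. By John's theorem there is a linear map $A$ such that $S'=A^{-1}S(x_0)$ satisfies $B(0,1)\subset S'\subset B(0,\sqrt d)$. Take $u\in\partial F(x_0)$, put
$$F'(\xi)=\eps^{-2}\big(F(x_0+A\xi)-F(x_0)-u\cdot A\xi\big),$$
and define $G'$ in the same way using $v\in\partial G(x_0)$.

By \eqref{E-osc}, $0\leq F',G'\leq2$ on $S'$. Hence the Monge-Amp\`ere measure of $\frac12S'$ with respect to $F'+G'+\frac12|\cdot|^2$ is at most $C$. Let $\delta=c\eta$, with $c\leq d^{-1/2}$ small. By Corollary~\ref{C-content}, $\Gamma(F',G')|\frac18S'$ is covered by $C\delta^{-d}$ balls of radius $\delta$. Each of them meets $\partial(rS')\times\er^d$ only for $r$ in an interval of length $2\delta$. So for some $r\in[\frac1{16},\frac18]$, at most $C\delta^{1-d}$ of them meet this set.

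The affine map $w\mapsto\eps^{-2}A^T(w-u+v)$ sends $Z$ onto the projection of $\Gamma(F',G')|\partial(rS')$ to the second factor. Its linear part sends $\eta K(x_0)$ onto $\eta(S')^\circ\supset B(0,\delta)$. The assertion follows.
\end{proof}

\section{Points of differentiability}\label{S-diff}

Let $D=D(f,g)$ be the Borel set of points at which both $f$ and $g$ are differentiable. The restriction of $\nabla h$ to $D$ is continuous and its graph is $\Gamma|D$. The main step of the paper is the following statement.

\begin{proposition}\label{P-main}
If $E\subset D$ is a Borel set and $\|[dh]\|(E\times\er^d)=0$, then $\Ha^d(\Gamma|E)=0$.
\end{proposition}

We begin by introducing the Jacobians of the perturbed gradients $\nabla h+Q+s\nabla\phi$. Fix $Q\in\cQ$. Points of $\er^{3d}$ will be written as $z=(x,w,y)$. Put
$$\tilde\Gamma=\{(x,u-v,u+v+x):\,u\in\partial f(x),\ v\in\partial g(x)\},$$
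$\phi_k=f_k+g_k+\frac12|\cdot|^2$ and $\gamma_k(x)=(x,\nabla h_k(x),\nabla\phi_k(x))$. Let $m_k$ and $m_k^s$, $s\in\er$, be the images under $\gamma_k$ of the measures
$$\det D^2\phi_k\,dx\qquad\text{and}\qquad\det(D^2h_k+Q+sD^2\phi_k)\,dx.$$
The matrix $A=D^2\phi_k$ satisfies $A\geq I$ and $-A\leq D^2h_k\leq A$. Thus the density of $m_k^s$ with respect to $m_k$ is $\det(sI+H)$, where $H=A^{-1/2}(D^2h_k+Q)A^{-1/2}$ has norm at most $2$. Passing to a subsequence, we obtain a Radon measure $m$ on $\tilde\Gamma$ and Borel functions $a_i$ on $\tilde\Gamma$ with $|a_i|\leq C$ such that, weakly,
$$m_k\to m,\qquad m_k^s\to p_s\,m,\qquad p_s=s^d+a_{d-1}s^{d-1}+\dots+a_0.$$
The image of $m$ under $z\mapsto x$ is $\mu$. There is exactly one point of $\tilde\Gamma$ over each $x\in D$, so over $D$ we may identify $m$ with $\mu$ and regard $p_s$ as a function of $x$.

Let $\Omega_Q$ be the pull-back of the volume form of $\er^d$ under $(x,w)\mapsto w+Qx$. For $\chi\in C_c^\infty(\er^d)$ we have
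$$\int\chi(x)p_0\,dm=\lim_k\int\chi\det(D^2h_k+Q)\,dx=[dh]\big((\chi\circ\pi_0)\,\Omega_Q\big).$$
Consequently, for Borel sets $E\subset D$,
\begin{equation}\label{E-p0}
\|[dh]\|(E\times\er^d)=0\quad\Longrightarrow\quad p_0=0\quad\mu\text{-a.e.\ on }E.
\end{equation}

\begin{lemma}\label{L-degree}
Let $U\subset\er^d$ be open and bounded, $y_0\in\er^d$, $s>0$ and
$$V_t(z)=w+Qx+t(y-y_0).$$
Let $\psi\in C_c(\er^d)$ be such that $V_t(z)\notin\spt\psi$ whenever $t\in[0,s]$, $z\in\tilde\Gamma$ and $x\in\partial U$. Then
$$\int_{\{x\in U\}}\psi(V_s)\,p_s\,dm=\int_{\{x\in U\}}\psi(V_0)\,p_0\,dm.$$
\end{lemma}

\begin{proof}
By compactness, if $k$ is large, then $V_t(\gamma_k(\partial U))$ misses $\spt\psi$ for all $t\in[0,s]$. The Jacobian of $V_t\circ\gamma_k$ is $\det(D^2h_k+Q+tD^2\phi_k)$. Hence
$$\int_{\{x\in U\}}\psi(V_t)\,dm_k^t=\int\psi(q)\deg(V_t\circ\gamma_k,U,q)\,dq,$$
and this is independent of $t\in[0,s]$ by the homotopy invariance of the degree. The function $\mathbf 1_U(x)\psi(V_t(z))$ vanishes near every point of $\tilde\Gamma$ over $\partial U$. It is therefore continuous on a neighbourhood of $\tilde\Gamma$, and we can let $k\to\infty$.
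\end{proof}

The next lemma says that the projections $w+Qx$ of the invisible part of $\Gamma$ are strongly concentrated. The use of the degree for a gradient map whose Jacobian keeps its sign is in the spirit of Hartman and Nirenberg \cite{HN}.

\begin{lemma}\label{L-conc}
Let $E\subset D$ be compact with $\|[dh]\|(E\times\er^d)=0$, and let $\nu\ll\mu$ be a probability measure on $E$. Let $0<\eta\leq\frac12$. For $Q\in\cQ$ put $h_Q(x)=h(x)+\frac12x\cdot Qx$ and
$$I_\eps(Q)=(\eta\eps)^{-d}(\nu\otimes\nu)\{(x,x'):\,|x-x'|\leq\eps,\ |\nabla h_Q(x)-\nabla h_Q(x')|\leq\eta\eps\}.$$
Then, for every $Q\in\cQ$,
$$\liminf_{\eps\to0}I_\eps(Q)\geq\frac{c}{\eta\,\mu(E)}.$$
\end{lemma}

\begin{proof}
Each polynomial $s\mapsto p_s(x)$ has finitely many zeros. By Fubini's theorem we can fix $s\in(0,\eta/2]$ such that $p_s\neq0$ $\mu$-a.e.\ on $E$. By \eqref{E-p0}, there are a compact set $E'\subset E$ with $\nu(E')\geq\frac13$ and a number $\beta>0$ such that $p_0=0$ on $E'$, and either $p_s\geq\beta$ on $E'$ or $p_s\leq-\beta$ on $E'$. All these choices are independent of $\eps$.

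Apply Lemma~\ref{L-cover} to $E'$, and Lemma~\ref{L-bdry} to each $x_j$. We obtain open sets $U_j\subset(E')^\eps$ of diameter at most $\eps$, which cover $E'$ with overlap at most $C$, and the corresponding sets $Z_j$. Put
$$B_j=\{x\in E'\cap U_j:\,\nabla h_Q(x)\notin Z_j+4\eta K_j\}.$$
Define $V_t$ as in Lemma~\ref{L-degree}, with $y_0=\nabla\phi(x_j)$. By \eqref{E-grad},
$$V_t(z)\in w+Qx+\eta K_j\qquad\text{if }z\in\tilde\Gamma,\ x\in\overline{U_j},\ t\in[0,s].$$
So $V_t(z)\in Z_j+\eta K_j$ for $x\in\partial U_j$, whereas $V_s(z)\notin Z_j+3\eta K_j$ for $x\in B_j$. Choose $\psi\in C_c(\er^d)$ with $0\leq\psi\leq1$ which vanishes on $Z_j+2\eta K_j$ and equals $1$ at the points $V_s(z)$ with $x\in B_j$.

In the identity of Lemma~\ref{L-degree} for $U_j$, the set $E'\cap U_j$ contributes at least $\beta\mu(B_j)$ in absolute value to the left-hand side, and nothing to the right-hand side. The set $U_j\setminus E'$ contributes at most $C\mu(U_j\setminus E')$ to either side. Thus $\beta\mu(B_j)\leq C\mu(U_j\setminus E')$, and
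$$\mu\Big(\bigcup_jB_j\Big)\leq C\beta^{-1}\mu\big((E')^\eps\setminus E'\big)\to0\qquad\text{as }\eps\to0.$$
Since $\nu\ll\mu$, the set $E''=E'\setminus\bigcup_jB_j$ satisfies $\nu(E'')\geq\frac14$ for small $\eps$.

Divide $\er^d$ into congruent cubes of diameter $\eta\eps$. The set $Z_j+4\eta K_j$ is covered by $C\eta^{1-d}$ translates of $5\eta K_j$. As $K_j\supset B(0,\eps)$, each translate meets at most $C\eps^{-d}\vol K_j$ cubes. By Lemma~\ref{L-cover}(iii), $E''$ can therefore be split into
$$N\leq C\eta^{1-d}\eps^{-d}\mu(E^{C\eps})$$
Borel sets, each of which lies in one $U_j$ and is mapped by $\nabla h_Q$ into one cube. The Cauchy-Schwarz inequality gives $(\eta\eps)^dI_\eps(Q)\geq1/(16N)$. Finally, $\mu(E^{C\eps})\to\mu(E)$.
\end{proof}

We compare this with an averaged upper bound, obtained as in Kaufman's proof of the projection theorem \cite{Ka}.

\begin{proof}[Proof of Proposition~\ref{P-main}]
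Assume that $\Ha^d(\Gamma|E)>0$. By inner regularity we may suppose that $E$ is compact. Frostman's lemma \cite[Theorem~8.8]{Mat} provides a probability measure $\tilde\nu$ on $\Gamma|E$ and a constant $M$ such that $\tilde\nu(B(z,r))\leq Mr^d$ for all $z\in\er^{2d}$ and $r>0$. Then $\tilde\nu\ll\Ha^d$, so the image $\nu$ of $\tilde\nu$ under $\pi_0$ satisfies $\nu\ll\mu$ by Corollary~\ref{C-content}.

Let $dQ$ be the normalized Lebesgue measure on $\cQ$, and put $\rho=\eta\eps$. Let $(x,w)\in\er^{2d}$ with $|x|\leq\eps$. The set $\{Q\in\cQ:|w+Qx|\leq\rho\}$ is empty unless $|(x,w)|\leq2|x|+\rho\leq3\eps$, and its measure is at most
$$C\min\{1,\rho^d|(x,w)|^{-d}\}.$$
Indeed, if the set is nonempty and $|x|\leq\rho$, the bound is trivial. If it is nonempty and $|x|>\rho$, then $|(x,w)|\leq3|x|$, and the random vector $Qx/|x|$ has density at most $C$, as the first column of $Q$ does. Summing over dyadic annuli, we get
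$$\int_{\cQ}I_\eps(Q)\,dQ\leq C\iint_{|z-z'|\leq3\eps}\min\{\rho^{-d},|z-z'|^{-d}\}\,d\tilde\nu(z)\,d\tilde\nu(z')\leq CM\log\frac1\eta.$$
Lemma~\ref{L-conc} and Fatou's lemma now yield
$$c\leq CM\mu(E)\,\eta\log\frac1\eta$$
for all $\eta\in(0,\frac12]$, which is absurd.
\end{proof}

\begin{corollary}\label{C-diff}
We have $\Ha^d((\Gamma|D)\setminus W_h)=0$. In particular, $\Gamma|D$ is countably $(\Ha^d,d)$-rectifiable.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{P-main} to $E=\{x\in D:(x,\nabla h(x))\notin W_h\}$, noting that $W_h\cap(E\times\er^d)=\emptyset$.
\end{proof}

\section{Rectifiability for delta-convex functions}\label{S-dc}

It remains to treat the points where $f$ or $g$ is not differentiable. We turn them into points of differentiability of other functions by a partial Legendre transform. Partial minimization was used by Zaj\'\i\v cek \cite{Zaj} to cover the singular points of a convex function by d.c.\ surfaces.

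\begin{lemma}\label{L-strat}
The set $\Gamma$ can be covered by countably many isometric copies of sets of the form $\Gamma(F,G)|D(F,G)$, where $F,G:\er^d\to\er$ are convex.
\end{lemma}

\begin{proof}
Put $\psi=\phi+\frac12h=\frac32f+\frac12g+\frac12|\cdot|^2$. Let $(x_0,w)\in\Gamma$ with $x_0\notin D$. The affine hulls of $\partial\phi(x_0)$ and $\partial\psi(x_0)$ are translates of the same linear subspace $N$, of some dimension $k\geq1$. Since $h=2(\psi-\phi)$, we have
\begin{equation}\label{E-N}
w\in2(y'-y)+N\qquad\text{for all }y\in\partial\phi(x_0),\ y'\in\partial\psi(x_0).
\end{equation}
After permuting coordinates, write $x=(\xi,\zeta)\in\er^{d-k}\times\er^k$ in such a way that $N$ projects bijectively onto $\er^k$. Let $x_0=(\xi_0,\zeta_0)$. For $\lambda\in\er^k$ put
$$\phi_\lambda(\xi)=\min_\zeta\big(\phi(\xi,\zeta)-\lambda\cdot\zeta\big),$$
and define $\psi_\lambda$ likewise. These functions are finite, convex and bounded below. If $(a,\lambda)\in\partial\phi(x_0)$, then $\phi_\lambda(\xi_0)=\phi(x_0)-\lambda\cdot\zeta_0$ and
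$$\partial\phi_\lambda(\xi_0)=\{a':\,(a',\lambda)\in\partial\phi(x_0)\}=\{a\}.$$
The same holds for $\psi$.

The projections of $\partial\phi(x_0)$ and $\partial\psi(x_0)$ to $\er^k$ have interior points. So there are rational $\lambda,\lambda'\in\er^k$ and a rational $r>0$ such that the first projection contains $\lambda,\lambda+re_1,\dots,\lambda+re_k$ and the second contains $\lambda'$. The functions $\sigma_i=(\phi_\lambda-\phi_{\lambda+re_i})/r$ are differentiable at $\xi_0$, they satisfy $\sigma(\xi_0)=\zeta_0$, and the vectors $(-\nabla\sigma_i(\xi_0),e_i)$ form a basis of $N$. Put
$$H(\xi,\tau)=2\psi_{\lambda'}(\xi)-2\phi_\lambda(\xi)-\tau\cdot\sigma(\xi),\qquad(\xi,\tau)\in\er^{d-k}\times\er^k.$$
By \eqref{E-N}, there is $\tau\in\er^k$ such that
$$(x_0,w)=\big(\xi_0,\ -\nabla_\tau H(\xi_0,\tau),\ \nabla_\xi H(\xi_0,\tau),\ \tau+2(\lambda'-\lambda)\big).$$
This is the image of $((\xi_0,\tau),\nabla H(\xi_0,\tau))$ under an isometry depending only on $k$ and $\lambda'-\lambda$.

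Up to an affine function, $H$ is a linear combination of functions $q(\xi)$ and $b(\tau)q(\xi)$. Here $b(\tau)=(\tau_i\pm1)^2$, and $q\geq0$ is one of $\psi_{\lambda'},\phi_\lambda,\phi_{\lambda+re_i}$ with a constant added. In the identity $2bq=(b+q)^2-b^2-q^2$ all three squares are convex. Hence $H=F-G$ with convex functions $F,G$ which are differentiable at $(\xi_0,\tau)$. They depend only on the permutation and on $k,\lambda,\lambda',r$, for which there are countably many choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Combine Lemma~\ref{L-strat} with Corollary~\ref{C-diff}.
\end{proof}

\section{Normal cycles of WDC sets}\label{S-WDC}

We recall what we need from \cite[\S\S5--7]{PR}; see also \cite{PRZ}, where an auxiliary statement of \cite{PR} is corrected. Let $\partial^*$ denote the Clarke subdifferential. A {\it nondegenerate d.c.\ aura} of a compact set $A\subset\er^d$ is a proper d.c.\ function $F:\er^d\to[0,\infty)$ with $F^{-1}\{0\}=A$ such that, for some $\delta>0$ and some open $U\supset A$, we have $|u|\geq\delta$ whenever $x\in U\setminus A$ and $u\in\partial^*F(x)$. The compact WDC sets are exactly those which have such an aura. The {\it unit normal bundle} of $F$ is the compact set
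$$\nor(F,0)=\Big\{\Big(x,\frac u{|u|}\Big):\,x\in A,\ (x,u)\in\overline{\graph(\partial^*F|U\setminus A)}\Big\}.$$
By \cite[Theorem~1.2]{PR}, $A$ admits a normal cycle $N_A$. It is the image under $(x,u)\mapsto(x,u/|u|)$ of the current $-\partial\big([dF]\llc\pi_0^{-1}(U\setminus A)\big)\llc\pi_0^{-1}(U)$. In particular,
\begin{equation}\label{E-spt}
\spt N_A\subset\nor(F,0),\qquad(\pi_0)_\#N_A=\partial[A],
\end{equation}
where $[A]$ is the $d$-current of integration over $A$.

\begin{lemma}\label{L-cone}
Let $M\subset\er^d\times S^{d-1}$ be compact. Suppose that there are convex functions $f,g$ and $\delta>0$ such that $(x,tn)\in\Gamma(f,g)$ for all $(x,n)\in M$ and $0<t\leq\delta$. Then $M$ has finite $(d-1)$-content and is $(\Ha^{d-1},d-1)$-rectifiable.
\end{lemma}

\begin{proof}
The set $M\times[\delta/2,\delta]$ is bilipschitz equivalent to a compact subset of $\Gamma(f,g)$. By Corollary~\ref{C-content} it has finite $d$-content, and counting $\eps$-separated points shows that $M$ has finite $(d-1)$-content. By Theorem~\ref{T1}, $M\times[\delta/2,\delta]$ is $(\Ha^d,d)$-rectifiable. By \cite[Theorem~3.2.22]{Fe69}, almost every level set of a real Lipschitz function on such a set is $(\Ha^{d-1},d-1)$-rectifiable. Hence so is $M\times\{t\}$ for some $t$.
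\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $F=f-g$ with $f,g$ convex. If $(x,n)\in\nor(F,0)$, then $sn\in\partial^*F(x)$ for some $s\geq\delta$. The convex set $\partial^*F(x)$ also contains $0$, because $F$ has a minimum at $x$. So Lemma~\ref{L-cone} applies to $M=\nor(F,0)$, and \eqref{E-spt} completes the proof.
\end{proof}

\begin{remark}
The normal cycle of a compact locally WDC set agrees locally with normal cycles of compact WDC sets \cite[\S8]{PR}. Its support is therefore $(\Ha^{d-1},d-1)$-rectifiable as well. This includes compact d.c.\ domains and compact d.c.\ surfaces of any dimension.
\end{remark}

\section{Segments and balls on convex surfaces}\label{S-ELR}

Call a set {\it $m$-regular} if it is a countable union of $(\Ha^m,m)$-rectifiable sets of finite $m$-content. This property passes to subsets, countable unions and images under smooth maps.

The product of an $m$-regular set and an $m'$-regular set is $(m+m')$-regular. To see this, it is enough to check that $\Ha^{m+m'}(N\times M)=0$ if $\Ha^m(N)=0$ and $M$ has finite $m'$-content. Cover $N$ by balls of radii $r_i\leq1$ with $\sum r_i^m$ small, and for each $i$ cover $M$ by $O(r_i^{-m'})$ balls of radius $r_i$.

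\begin{proof}[Proof of Theorem~\ref{T3}]
We show that $\Sigma_r(K)$ is $r(n-r-1)$-regular. Recall that every convex subset of $\partial K$ lies in a supporting hyperplane.

Let first $r=1$. After permuting coordinates and changing signs, it suffices to consider segments $[a,b]\subset K$ in supporting hyperplanes with outer normal $(\xi,1)$, $\xi\in\er^{n-1}$. Put $f(\xi)=\max_{p\in K}p\cdot(\xi,1)$. The projections $a',b'$ of $a,b$ to $\er^{n-1}$ belong to $\partial f(\xi)$, and $a-b=(w,-w\cdot\xi)$ with $w=a'-b'\neq0$. Since $\partial f(\xi)-\partial f(\xi)$ is convex and contains $0$, the pair $(\xi,w/|w|)$ belongs to one of the compact sets
$$M_i=\{(\xi,e)\in B(0,i)\times S^{n-2}:\,e/i\in\partial f(\xi)-\partial f(\xi)\},\qquad i=1,2,\dots$$
These are $(n-2)$-regular by Lemma~\ref{L-cone}, applied with $d=n-1$ and $g=f$. The direction of the segment is a smooth function of $(\xi,w/|w|)$, so $\Sigma_1(K)$ is $(n-2)$-regular.

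For general $r$, write $\er^n=\er^r\oplus\er^{n-r}$. It suffices to work in the chart of $G(n,r)$ formed by the spaces $L$ spanned by vectors $e_i+a_i$, $1\leq i\leq r$, with $a_i\in\er^{n-r}$. Let $L$ be the direction of a ball $B\subset\partial K$. The projection of $B$ to $\er^r$ has a rational interior point $q$. The affine space $P_i=q+\er e_i+\er^{n-r}$ meets $B$ in a segment of direction $e_i+a_i$. A supporting hyperplane containing $B$ cannot contain $P_i$, because $L+\er^{n-r}=\er^n$. Hence this segment lies in the boundary of $K\cap P_i$ relative to $P_i$. By the first part, $a_i$ belongs to an $(n-r-1)$-regular set depending only on $q$ and $i$. Now take the product over $i$ and the union over $q$.
\end{proof}

\section{The exceptional null set}\label{S-ex}

If $d=1$, then $\Gamma(f,g)$ is the union of countably many vertical segments and the set $\Gamma|D$, on which $(x,h'(x))$ is a Lipschitz function of $\phi'(x)$. So it is countably $1$-rectifiable. From now on $d\geq2$. We shall build finite configurations of tangent hyperplanes which can be parametrized with a given Lipschitz constant only by very large subsets of $\er^d$.

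\subsection{Systems of jets}
A {\it jet} is a tuple $J=(x,\alpha,u,\beta,v)$ with {\it position} $x\in\er^d$, {\it values} $\alpha,\beta\in\er$ and {\it slopes} $u,v\in\er^d$. It represents first order data of $f$ and $g$ at $x$. The corresponding tangent hyperplane of $f-g$ has coordinates
$$\zeta(J)=\big(u-v,\ x\cdot(u-v)-\alpha+\beta\big)\in\er^{d+1}.$$
Two jets $J,J'$ are {\it compatible} if
\begin{equation}\label{E-compat}
\alpha'>\alpha+u\cdot(x'-x),\qquad\beta'>\beta+v\cdot(x'-x),
\end{equation}
and the same holds with $J$ and $J'$ exchanged. This is an open condition, and it implies $x\neq x'$. A {\it system} is a nonempty finite set $X$ of pairwise compatible jets. Its {\it size} is the maximum of $|x|,|\alpha|,|\beta|,|u-v|$ over $X$. If the size is at most $\lambda\leq1$, then $|\zeta|\leq4\lambda$ on $X$. The {\it cell} of $J\in X$ is the set of $t\in\er^d$ such that \eqref{E-compat} remains true for all $J'\in X\setminus\{J\}$ when $u,v$ are replaced by $u+t,v+t$. It is an open neighbourhood of $0$.

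For jets $J,\hat J$ put
$$J\oplus\hat J=(x+\hat x,\ \alpha+u\cdot\hat x+\hat\alpha,\ u+\hat u,\ \beta+v\cdot\hat x+\hat\beta,\ v+\hat v).$$
The map $\hat J\mapsto J\oplus\hat J$ preserves compatibility, and
\begin{equation}\label{E-shear}
\zeta(J\oplus\hat J)=\zeta(J)+L_x\zeta(\hat J),\qquad L_x(w,t)=(w,t+x\cdot w),
\end{equation}
where $\|L_x^{\pm1}\|\leq1+|x|$. For each $J\in X$, let $P_J$ be a bounded open set whose closure lies in the cell of $J$, and let $X_J$ be a system with slopes in $P_J$. If the sizes of the $X_J$ are small enough, depending only on $X$ and the sets $P_J$, then $\bigcup_{J\in X}(J\oplus X_J)$ is again a system, by compactness. We say that it is obtained by {\it insertion}.

For a finite set $Z\subset\er^{d+1}$ and $r>0$ define
$$R(Z,r)=\inf_\iota\vol\big(\iota(Z)+B(0,r)\big)^{1/d},$$
where $\iota:Z\to\er^d$ runs over all maps with $|\iota(z)-\iota(z')|\geq|z-z'|$. Put $\omega=\vol(B(0,1))^{1/d}$. Then:
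\begin{enumerate}
\item[(R1)] $R(Z,r+r')\geq R(Z,r)+\omega r'$.
\item[(R2)] If $Z_i\subset Z$, $r_i\leq r$ and $\dist(Z_i,Z_j)>r_i+r_j$ for $i\neq j$, then $R(Z,r)^d\geq\sum_iR(Z_i,r_i)^d$.
\item[(R3)] If $Z'$ is an $L$-Lipschitz image of $Z$ and $L\geq1$, then $R(Z',r)\leq LR(Z,r)$.
\end{enumerate}
The first property is the Brunn-Minkowski inequality. The second holds because the sets $\iota(Z_i)+B(0,r_i)$ are disjoint. For the third, compose $L\iota$ with a right inverse of the given map.

\begin{definition}
A number $M\geq0$ is {\it attainable} if, for every nonempty bounded open set $P\subset\er^d$ and every $\lambda>0$, there is a system $X$ of size at most $\lambda$, with slopes in $P$, such that $R(\zeta(X),\lambda)\geq M(\vol P)^{1/d}$.
\end{definition}

A single jet $(0,0,u,0,u)$ with $u\in P$ shows that $0$ is attainable.

\subsection{Every number is attainable}
For a symmetric matrix $H$ put
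$$\sigma(H)=\min_{|\xi|=1}|H\xi|,\qquad e(H)=|\tr H|+8d^2\|H\|^2.$$
Note that $e(H)\leq\frac34$ if $\|H\|\leq1/(4d)$.

\begin{lemma}\label{L-lattice}
If $\|H\|\leq1/(4d)$, there are an orthonormal basis of $\er^d$ and an open set $T\subset B(0,\sqrt d)$ with $\vol T\geq1-e(H)$ such that
$$2t\cdot k<|k|^2-|k\cdot Hk|$$
for all $t\in T$ and all $k\neq0$ with integer coordinates in this basis.
\end{lemma}

\begin{proof}
A traceless quadratic form vanishes at some unit vector. By induction, there is an orthonormal basis in which all diagonal entries of $H$ equal $s=\tr H/d$. Put $\delta=\|H\|$. Let $T$ consist of all $t$ such that $|t_i|<\frac12(1-|s|)$ for every $i$, and $|t_i|<\frac12-2\delta$ for all $i$ with at most one exception. Then $\vol T\geq1-d|s|-\binom d2(4\delta)^2\geq1-e(H)$.

Let $t\in T$, with possible exceptional index $1$, and write $k=(k_1,k')$. If $k'=0$, the inequality follows from $2|t_1|<1-|s|$. Otherwise put $p=k_1^2-|k_1|\geq0$. Then $|k|^2-2t\cdot k>p+4\delta|k'|^2$. On the other hand, $k_1^2\leq2p+1$, so $|k\cdot Hk|\leq\delta|k|^2\leq2\delta(p+|k'|^2)$.
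\end{proof}

\begin{lemma}\label{L-improve}
Let $M$ be attainable. Let $b$ be a $\mathbb Z^d$-periodic trigonometric polynomial with $\|D^2b\|\leq1/(4d)$ and $\det D^2b\not\equiv0$. Then every $M'\geq0$ with
$$(M')^d<\int_{[0,1]^d}\Psi_M(D^2b)\,dy,\qquad\Psi_M(H)=\Big(M(1-e(H))^{1/d}+\frac\omega4\sigma(H)\Big)^d,$$
is attainable.
\end{lemma}

\begin{proof}
Let $P$ and $\lambda$ be given, and let $\gamma>0$ be small. Decreasing $\lambda$ only strengthens the requirement, so we may assume that $\lambda\leq\gamma$. Further parameters $n,\theta,\ell,\lambda'$ will be chosen in this order.

{\it Step 1: a smooth family of jets.} Put $b_n(y)=n^{-2}b(ny)$, $H(y)=D^2b_n(y)$ and
$$P_n=\{y:\,\dist(y,\er^d\setminus P)>2\sup|\nabla b_n|\}.$$
By periodicity, $\int_{P_n}\Psi_M(H)\to\vol P\int_{[0,1]^d}\Psi_M(D^2b)$ as $n\to\infty$. Fix $n$ so large that the difference is less than $\gamma$ and $4|\nabla b_n|\leq\lambda$. Let $f_\pm(y)=\frac12|y|^2\pm b_n(y)$ and
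$$J(y)=\big(\theta y,\ \theta f_+(y),\ \nabla f_+(y),\ \theta f_-(y),\ \nabla f_-(y)\big),\qquad y\in P_n.$$
The functions $f_\pm$ are strictly convex, so any finitely many of these jets form a system. We fix $\theta>0$ so small that all such systems have size at most $\lambda/2$.

The map
$$\Theta(y)=\zeta(J(y))=2\big(\nabla b_n(y),\ \theta(y\cdot\nabla b_n(y)-b_n(y))\big)$$
is an immersion on the open set $\{\det H\neq0\}$, which has full measure by analyticity. Its tangent space at $y$ is $\{(a,\theta y\cdot a):a\in\er^d\}$. These hyperplanes are distinct for distinct $y$, so the immersion has only transversal self-intersections, and they involve a null set of points $y$. An immersion which is injective on a compact set is injective on a neighbourhood of it. Hence $\Theta$ is an injective immersion on an open set $O\subset P_n\cap\{\det H\neq0\}$ with $\vol(P_n\setminus O)<\gamma$.

By Vitali's theorem, there are finitely many disjoint closed cubes $\cC_i\subset O$ with centres $y_i$ and $\vol(P_n\setminus\bigcup\cC_i)<2\gamma$, having the following properties. The edges of $\cC_i$ are parallel to the basis which Lemma~\ref{L-lattice} assigns to $H_i=H(y_i)$. Moreover, with $\sigma_i=\sigma(H_i)>0$,
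$$\|H(y)-H_i\|\leq\min\{\gamma,\sigma_i/2\},\qquad y\in\cC_i.$$
In particular, $|\Theta(y)-\Theta(y')|\geq\sigma_i|y-y'|$ on $\cC_i$. Let $T_i$ be the set given by Lemma~\ref{L-lattice} for $H_i$.

{\it Step 2: passing to lattices.} Let $Y_i$ be the set of points $y_i+\ell k\in\cC_i$, where $k$ has integer coordinates in the $i$th basis. Put $Y=\bigcup Y_i$ and $X=J(Y)$. The compact sets $\Theta(\cC_i)$ are disjoint, so for small $\ell$,
\begin{equation}\label{E-sep}
|\Theta(y)-\Theta(y')|\geq\ell\sigma_i,\qquad y\in Y_i,\ y'\in Y\setminus\{y\}.
\end{equation}
The cell of $J(y)$ consists of those $t$ for which
$$t\cdot(y'-y)<f_\pm(y')-f_\pm(y)-\nabla f_\pm(y)\cdot(y'-y),\qquad y'\in Y\setminus\{y\}.$$
If $y$ and $y'=y+\ell k$ belong to $Y_i$, the right-hand side is at least
$$\tfrac12\ell^2\big(|k|^2-|k\cdot H_ik|-\gamma|k|^2\big)\geq\tfrac12\ell^2(1-2\gamma)\big(|k|^2-|k\cdot H_ik|\big).$$
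If they belong to different cubes, it is at least $\frac14|y'-y|^2$, which is bounded below independently of $\ell$. Hence, for small $\ell$ and $y\in Y_i$, the closure of $P_y=(1-3\gamma)\ell T_i$ lies in the cell of $J(y)$.

{\it Step 3: insertion.} Since $M$ is attainable, for $y\in Y_i$ there is a system $X_y$ of size at most $\lambda'$, with slopes in $P_y$, such that
$$R(\zeta(X_y),\lambda')\geq(1-3\gamma)\ell M(1-e(H_i))^{1/d}.$$
If $\ell$ and then $\lambda'$ are small, insertion gives a system $X'$ of size at most $\lambda$ with slopes in $P$. By \eqref{E-shear}, the set $Z_y=\zeta(J(y)\oplus X_y)$ lies within distance $8\lambda'$ of $\Theta(y)$, and $\zeta(X_y)$ is its $(1+\gamma)$-Lipschitz image. Put $r_y=\ell\sigma_i/3$. We may assume that $r_y\leq\lambda$ and $100\lambda'\leq\ell\min_i\sigma_i$. By (R1) and (R3),
$$R(Z_y,r_y)\geq\ell\Big(\frac{1-3\gamma}{1+\gamma}M(1-e(H_i))^{1/d}+\frac\omega4\sigma_i\Big).$$
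By \eqref{E-sep} we can apply (R2) to the sets $Z_y$, and obtain
$$R(\zeta(X'),\lambda)^d\geq\Big(\frac{1-3\gamma}{1+\gamma}\Big)^d\sum_i\ell^d\operatorname{card}(Y_i)\,\Psi_M(H_i).$$
As $\ell\to0$, the sum tends to $\sum_i\vol(\cC_i)\Psi_M(H_i)$. By the uniform continuity of $\Psi_M$, this differs from $\vol P\int_{[0,1]^d}\Psi_M(D^2b)$ by an amount which tends to zero with $\gamma$. So $R(\zeta(X'),\lambda)^d\geq(M')^d\vol P$ if $\gamma$ and $\ell$ are small.
\end{proof}

The next proof rests on the failure of $L^1$ estimates of the Hessian by the Laplacian, cf.\ Ornstein \cite{Or}. This is where $d\geq2$ is essential.

\begin{proposition}\label{P-att}
Every $M\geq0$ is attainable.
\end{proposition}

\begin{proof}
Suppose that the supremum $M_*$ of the attainable numbers is finite. All integrals below are over a period cube. By Lemma~\ref{L-improve},
$$M_*^d\geq\int\Psi_{M_*}(D^2b)$$
for every $b$ as in that lemma. Taking for $b$ a small multiple of $\sum_i\cos2\pi y_i$, we see that $M_*>0$. The inequality $(p+q)^d\geq p^d+dp^{d-1}q$ now gives $\int\sigma(D^2b)\leq CM_*\int e(D^2b)$. Replacing $b$ by $\delta b$ and letting $\delta\to0$, we get
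\begin{equation}\label{E-L1}
\int\sigma(D^2b)\leq CM_*\int|\Delta b|.
\end{equation}
This is trivial if $\det D^2b\equiv0$. So it holds for all trigonometric polynomials and, by approximation, for all smooth periodic functions.

Let $\Phi$ be the fundamental solution of the Laplacian, so that $\sigma(D^2\Phi(y))=c|y|^{-d}$. For small $\rho$, convolve $\Phi$ with a radial mollifier supported in $B(0,\rho)$. Multiply the result by a fixed cut-off function which equals $1$ on $B(0,\frac14)$ and vanishes outside $B(0,\frac13)$, and extend periodically. The resulting function $b$ satisfies $\int|\Delta b|\leq C$ and agrees with $\Phi$ for $\rho<|y|<\frac14$. The left-hand side of \eqref{E-L1} is then at least $c\log(1/(4\rho))$, a contradiction as $\rho\to0$.
\end{proof}

\subsection{The examples}
We use the following theorem of Azagra and Mudarra \cite[Theorem~1]{AM}. Let $E\subset\er^d$ be compact, and let $\alpha:E\to\er$ and $u:E\to\er^d$ be continuous. Suppose that $\alpha(x')\geq\alpha(x)+u(x)\cdot(x'-x)$ for all $x,x'\in E$, with equality only if $u(x)=u(x')$. Then there is a convex function $f\in C^1(\er^d)$ with $f=\alpha$ and $\nabla f=u$ on $E$.

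\begin{proposition}\label{P-ex}
There are convex functions $f,g\in C^1(\er^d)$ and a compact set $E$ such that, for $h=f-g$, the set
$$Z=\{(\nabla h(x),\,x\cdot\nabla h(x)-h(x)):\,x\in E\}$$
is not countably $d$-rectifiable.
\end{proposition}

\begin{proof}
We construct systems $X_k$, and closed balls $\cB_J$ in the space of jets centred at the points $J\in X_k$. Let $X_0=\{0\}$, with the unit ball. Given $X_k$, use Proposition~\ref{P-att} to choose for each $J\in X_k$ a system $X_J$ with
$$R(\zeta(X_J),1)\geq k.$$
We take its slopes and size so small that insertion gives a system $X_{k+1}$ and $J\oplus X_J\subset\intr\cB_J$. Then choose the balls around the points of $J\oplus X_J$ inside $\cB_J$, with radii at most $2^{-k}$. We take them so small that, whenever $J_1,J_2\in X_{k+1}$ are distinct and $J_i'\in\cB_{J_i}$, the jets $J_1',J_2'$ are compatible and
\begin{equation}\label{E-two}
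|\zeta(J_1)-\zeta(J_2)|\leq2|\zeta(J_1')-\zeta(J_2')|.
\end{equation}

The compact set $\cK=\bigcap_k\bigcup_{J\in X_k}\cB_J$ meets every $\cB_J$, and any two of its elements are compatible. So the position map is a homeomorphism of $\cK$ onto a compact set $E$. The extension theorem provides $f$ and $g$ for which $Z=\zeta(\cK)$.

Suppose that $Z$ is countably $d$-rectifiable. By Baire's theorem applied in $\cK$, there are a ball $\cB_{J_0}$ and an $L$-Lipschitz map $\Lambda:[0,1]^d\to\er^{d+1}$ whose image contains $\zeta(\cK\cap\cB_{J_0})$. For any large $k$, take $J\in X_k$ with $\cB_J\subset\cB_{J_0}$. For each $z\in\zeta(X_J)$ choose $\hat J\in X_J$ with $\zeta(\hat J)=z$, and then $p(z)\in[0,1]^d$ with $\Lambda(p(z))\in\zeta(\cK\cap\cB_{J\oplus\hat J})$. The position of $J$ has norm at most $1$, so \eqref{E-shear} and \eqref{E-two} give
$$|z-z'|\leq4L|p(z)-p(z')|.$$
Taking $\iota=4Lp$, we obtain $k\leq R(\zeta(X_J),1)\leq4L+2$, which is false for large $k$.
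\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $f,g,h,E,Z$ be as in Proposition~\ref{P-ex}. The set $Z$ is a Lipschitz image of the graph of $\nabla h|E$, which gives (i).

For (ii), multiply $h$ by a smooth cut-off function equal to $1$ near $E$. This gives a d.c.\ function $\tilde h\in C^1(\er^d)$ with compact support. Let $K_0\subset\er^d\times(-\infty,0]$ be a convex body with interior points and $C^1$ boundary which contains $\spt\tilde h\times\{0\}$. Put
$$F(x,t)=\dist\big((x,t-\tilde h(x)),K_0\big),\qquad A=F^{-1}\{0\}.$$
The function $F$ is proper, and it is d.c.\ as a composition of d.c.\ maps \cite{Har}. Outside $A$ it is $C^1$, with gradient bounded away from zero. Thus $A$ is a compact WDC set with $C^1$ boundary, and $\nor(F,0)$ is the graph of its outer unit normal. By \eqref{E-spt}, $\spt N_A$ lies in this graph and projects onto $\partial A$, so the two sets coincide. Since $\partial A$ agrees with $\graph h$ near the points $(x,h(x))$, $x\in E$, the set $Z$ is a Lipschitz image of a subset of $\spt N_A$.

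For (iii) we use the duality of Pavlica and Zaj\'\i\v cek \cite{PZ}. Let $K_1\subset\er^{d+2}$ be the convex hull of the points
$$\big(\nabla f(x),\,x\cdot\nabla f(x)-f(x),\,0\big),\qquad\big(\nabla g(x),\,x\cdot\nabla g(x)-g(x),\,1\big),\qquad x\in E.$$
For fixed $x\in E$, the linear function $(a,s,t)\mapsto x\cdot a-s+th(x)$ is at most $f(x)$ on $K_1$, with equality at the two points belonging to $x$. Hence, for every $z\in Z$, some supporting hyperplane meets $K_1$ in a set containing a segment of direction $(z,-1)$. The same is true of $K=K_1+B(0,1)$. So $\Sigma_1(K)$ contains a bilipschitz copy of $Z$.
\end{proof}

\section{Open problems}

\begin{problem}
Let $A\subset\er^d$ be a compact WDC set. Is the multiplicity of $N_A$ nonzero at $\Ha^{d-1}$-almost every point of $\spt N_A$? Corollary~\ref{C-diff} gives the analogous statement for the differential cycle of a difference of two $C^1$ convex functions.
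\end{problem}

\begin{problem}
Theorem~\ref{T2} applies to every aura of a given set, but does not compare different auras. Do their unit normal bundles agree up to $\Ha^{d-1}$-null sets? This is a weak form of the first question in \cite[Problem~10.2]{PR}, which we have not addressed.
\end{problem}

\end{document}
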